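\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator{\tr}{tr}

\title[The discrepancy of random spherical harmonics]{The discrepancy of random spherical harmonics at every shrinking scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the largest deviation from its mean of the mass that a random spherical harmonic assigns to a cap of given radius. In every dimension, and however the radius tends to zero, we find the leading asymptotics of this deviation and prove a Gumbel law for its fluctuations. We also give a necessary and sufficient condition for small-scale equidistribution of random waves on any closed manifold.
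\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\mu$ be the uniform probability measure on $S^d$, and let $\HH\subset L^2(\mu)$ be the space of real spherical harmonics of degree $m$. Write $h=\dim\HH$. A \emph{random spherical harmonic} is the function $\phi=h^{-1/2}\xi$, where $\xi$ is a standard Gaussian vector in $\HH$. Its average mass on a cap and its \emph{discrepancy} are
\[
X_z=\frac1{\mu(B_r(z))}\int_{B_r(z)}\phi^2\,d\mu,\qquad D=\sup_z|X_z-\E X_z|.
\]
Here $\E X_z=1$. For $d=2$, these are $4\pi$ times the quantities studied by de Courcy-Ireland \cite{dCI}, who proved that $D\to0$ in probability if $r\to0$ and $rm/\log m\to\infty$. We find the size and the limit law of $D$ assuming only that $r\to0$.

The answer depends on the parameters
\[
t=rm,\qquad R=\max(r,1/m),\qquad n=(Rm)^{d-1},\qquad L=d\log(1/R).
\]
Roughly, a single cap sees $n$ degrees of freedom, and there are $e^L$ different caps. Write $X_z=\langle A_z\xi,\xi\rangle$, where $A_z\ge0$ has trace $1$. Let $\lambda_{\max}$ be its largest eigenvalue and let $\sigma^2=\var X_z$. Put
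\[
\kappa=\frac{d!}{2\pi}\int_0^\pi\sin^{d-1}\theta\,d\theta,\qquad v=\frac{8\kappa^2}{(d^2-1)(d-2)!},\qquad F(x)=-\tfrac12\log(1-2x)-x,
\]
\[
\Lambda(\tau)=\frac2{(d-2)!}\int_0^1F\big(\tau\kappa\sqrt{1-x^2}\big)x^{d-2}\,dx,\qquad I(y)=\sup_{0\le\tau<1/(2\kappa)}\big(\tau y-\Lambda(\tau)\big).
\]
Since $\Lambda$ is strictly convex, $I$ is a $C^1$ increasing bijection of $[0,\infty)$. Let $y_*$ be the limit of $\Lambda'$ at $1/(2\kappa)$. Then $I'$ is the inverse of $\Lambda'$ on $[0,y_*)$ and equals $1/(2\kappa)$ afterwards. We have $y_*=\infty$ exactly when $\int_0^1x^{d-4}dx$ diverges, that is, for $d=2,3$.

\begin{theorem}\label{thm:main}
Suppose that $m\to\infty$, $r\to0$ and $n/L\to\alpha\in[0,\infty]$. There are numbers $b=b(r,m)$ and $s=s(r,m)$ such that, for every $x\in\R$,
\begin{equation}\label{eqn:gumbel}
\prob\{s(D-b)\le x\}\to\exp(-e^{-x}).
\end{equation}
They satisfy the following.
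\begin{enumerate}
\item[(i)] If $\alpha=\infty$, then $b\sim\sqrt{2vL/n}$ and $s=\sqrt{2nL/v}$.
\item[(ii)] If $0<\alpha<\infty$, then $b\to y_\alpha:=I^{-1}(1/\alpha)$ and $s=nI'(y_\alpha)$.
\item[(iii)] If $\alpha=0$, then $b\sim2\lambda_{\max}L\asymp L/n$ and $s=1/(2\lambda_{\max})$.
\end{enumerate}
In each case $sb\asymp L$, so $D/b\to1$ in probability.
\end{theorem}

Convergence of $n/L$ can always be arranged along subsequences. Moreover $L\le d\log m$, with $L\sim d\log m$ whenever $n=O(\log m)$. Therefore
\[
D\to0\text{ in probability}\quad\text{if and only if}\quad (rm)^{d-1}/\log m\to\infty .
\]
In particular, the hypothesis of \cite{dCI} is necessary. On $S^2$ we have $\kappa=2/\pi$ and $v=32/(3\pi^2)$, and in probability
\[
D\sim\begin{cases}
\sqrt{128\log(1/r)/(3\pi^2rm)}&\text{if }rm/\log m\to\infty,\\
I^{-1}(2/c)&\text{if }rm/\log m\to c\in(0,\infty),\\
8\log m/(\pi rm)&\text{if }rm\to\infty\text{ and }rm/\log m\to0,\\
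4\log m&\text{if }rm\to0.
\end{cases}
\]

At and above the threshold, we can locate $b$ to the full precision of \eqref{eqn:gumbel}. The discrepancy behaves like the largest of $N$ independent copies of $|X_z-1|$, for an explicit $N$.

\begin{theorem}\label{thm:centre}
Assume case \textup{(i)}, or case \textup{(ii)} with $y_\alpha<y_*$, which is automatic for $d=2,3$. Let
\[
\ell=\log\min(t,\sqrt L),\qquad N=\frac{\vol(S^d)}2\left(\frac{(d^2-1)\,v\,s^2\ell}{8\pi d\,nr^2}\right)^{d/2}.
\]
Then \eqref{eqn:gumbel} holds with $b$ defined by $N\,\prob\{|X_z-1|>b\}=1$. If $n/L^3\to\infty$, one may replace $X_z-1$ in this equation by a centred Gaussian of variance $\sigma^2$.
\end{theorem}

For example, take $d=2$ and write $a=\log(1/r)$. Throughout the range of \cite{dCI} we have $N\sim\frac34r^{-2}a\log a$. If $rm/a^3\to\infty$, then
\[
\frac{D^2}{2\sigma^2}-2a-\frac12\log a-\log\log a-\log\frac3{4\sqrt{2\pi}}
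\]
converges to the standard Gumbel law.

The threshold does not depend on the symmetry of the sphere. Let $\mathcal M$ be a closed smooth Riemannian manifold of dimension $d\ge2$ with normalized volume $\mu$. Let $\HH$ be the span of the Laplace eigenfunctions with frequency in $(T-\eta,T]$, and define $\phi$, $X_z$, $A_z$ and $D$ as before.

\begin{theorem}\label{thm:manifold}
There are $\eta_0,r_0>0$, depending only on $\mathcal M$, with the following property. Let $T\to\infty$ with $\eta_0\le\eta\le T$ and $0<r\le r_0$, and put $n=\max(1,rT)^{d-1}\max(1,r\eta)$.
\begin{enumerate}
\item[(a)] If $n/\log T\to\infty$, then $D=O(\sqrt{\log T/n})$ with probability tending to $1$.
\item[(b)] If $n=O(\log T)$, then $\prob\{D>\epsilon\}\to1$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

Here is the picture behind Theorem~\ref{thm:main}. The worst of $e^L$ independent caps shows a deviation of probability $e^{-L}$. For a weighted sum of about $n$ squares, such a deviation is in the Gaussian range if $L/n\to0$. It is a large deviation if $L\asymp n$, as in the law of Erd\H os and R\'enyi \cite{ER}, and it is carried by the largest weights if $L/n\to\infty$. The weights are described by the next statement, a version of \cite[Proposition 1.2]{dCI} that holds in every dimension and uniformly in the index.

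\begin{proposition}\label{prop:spec}
The eigenvalues of $A_z$ can be listed as $\lambda_0,\dots,\lambda_m$, where the multiplicity of $\lambda_k$ is the dimension of the degree $k$ harmonics on $S^{d-1}$. If $r\to0$ and $t\to\infty$, then uniformly in $k$,
\begin{equation}\label{eqn:spec}
n\lambda_k=\kappa\,(1-k^2/t^2)_+^{1/2}+o(1).
\end{equation}
In that case $\lambda_{\max}\sim\kappa/n$, $\sigma^2\sim v/n$, and $n^{-1}\tr F(\tau nA_z)\to\Lambda(\tau)$ for $\tau<1/(2\kappa)$. For any $r\to0$ we have $\lambda_{\max}\asymp\sigma^2\asymp1/n$, and $\lambda_{\max}\to1$ if $t\to0$.
\end{proposition}

The difficulty is independence. Correlations decay slowly, and there may be about $m^d$ caps although $\phi$ has only about $m^{d-1}$ coefficients. In Section~\ref{sec:grid} we show that a small group of caps depends essentially on a subspace of $\HH$ that distant caps hardly see. This reduces \eqref{eqn:gumbel} to a regularity property of the tail of a local supremum. For small caps, that property comes from Ehrhard's inequality (Section~\ref{sec:small}). For larger caps we compute the tail outright (Section~\ref{sec:peaks}).

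Several papers have followed up on \cite{dCI} or treated related questions. On general manifolds, Han and Tacy \cite{HT} obtained uniform equidistribution down to radii near $T^{-1/2}$. De Courcy-Ireland \cite{dCI2} proved that $D\to0$ if $rT/\log T\to\infty$ (with $\log^2T$ on surfaces), $\eta/\log T\to\infty$ and $\eta=O(T^{1/2})$. Theorem~\ref{thm:manifold} lowers this scale in every dimension, admits bounded windows, and supplies the converse. The closest recent work is by Muirhead and Wigman \cite{MW}, who study the proportion of each ball on which $\phi>u$ and also discuss the mass problem. For $u\ne0$ they find the same threshold $n\asymp\log T$, with optimality proved on spheres and for $\eta>T^\delta$. The form of the threshold is thus anticipated by their work. For a single ball there is the central limit theorem of de Courcy-Ireland and Lemm \cite{dCIL}. Gass, Peccati and Stecconi \cite{GPS} identify the Gaussian scaling limit of the square of a random wave, and Beliaev and Hegde \cite{BH} prove Poisson limits for high maxima of the Euclidean wave itself. In Section~\ref{sec:peaks} we combine the double sum method of Pickands \cite{P} with tilting as in Bahadur and Rao \cite{BR}. For earlier extensions of Pickands' method to logarithmic corrections and to non-Gaussian fields, see \cite{QW} and \cite{CL}.

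\section{Some facts from analysis and probability}

Constants $c,C>0$ and implied constants may depend on $d$ and $\alpha$, or on $\mathcal M$. Estimates are meant for large $m$ or $T$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $\nu=(d-1)/2$, let $G^\nu_j=C_j^\nu/C^\nu_j(1)$ be the normalized Gegenbauer polynomial, and abbreviate it to $G_j$.

\begin{fact}\label{fact:add}
\textbf{(Addition and Funk--Hecke formulas)} The reproducing kernel of $\HH$ is $hG_m(x\cdot x')$, and $h\sim2m^{d-1}/(d-1)!$. Averaging over caps of radius $r$ multiplies harmonics of degree $j$ by a number $\beta_j\in[-1,1]$. For $j\ge1$,
\[
\beta_j=\frac{\sin^dr}{d\int_0^r\sin^{d-1}\theta\,d\theta}\,G^{\nu+1}_{j-1}(\cos r)=(1+O(r^2))\,G^{\nu+1}_{j-1}(\cos r).
\]
\end{fact}

\begin{fact}\label{fact:darboux}
\textbf{(Darboux asymptotics)} For any fixed $\nu>0$ and $j\sin\theta\ge c$,
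\[
G_j^\nu(\cos\theta)=\frac{2^\nu\Gamma(\nu+\frac12)}{\sqrt\pi\,(j\sin\theta)^\nu}\left(\cos\Big((j+\nu)\theta-\frac{\nu\pi}2\Big)+O\Big(\frac1{j\sin\theta}\Big)\right).
\]
\end{fact}

See \cite[Theorem 8.21.13]{Sz}. For small angles we use that $G_j(\cos\theta)$ is a convex combination of $\cos k\theta$ with $0\le k\le j$. This gives $0\le1-G_j(\cos\theta)\le\min(2,j^2\theta^2)$ and
\begin{equation}\label{eqn:smallangle}
1-G_j(\cos\theta)=\frac{j(j+d-1)}{2d}\theta^2\big(1+O(j^2\theta^2)\big).
\end{equation}

\begin{fact}\label{fact:dougall}
\textbf{(Linearization)} We have $G_m^2=\sum_{j=0}^m\omega_jG_{2j}$, where $\sum\omega_j=1$ and
\[
\omega_j=\frac{2j+\nu}{m+j+\nu}\,\frac{(\nu)_{m-j}}{(m-j)!}\left(\frac{(\nu)_j}{j!}\right)^2\frac{(2\nu)_{m+j}}{(\nu)_{m+j}}\left(\frac{m!}{(2\nu)_m}\right)^2 .
\]
\end{fact}

This is \cite[(18.18.22)]{NIST}. By Stirling's formula, for $1\le j\le m/2$,
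\begin{equation}\label{eqn:omega}
\omega_j=\frac{2(d-2)!}{\Gamma(\nu)^2}\,\frac{j^{d-2}}{m^{d-1}}\Big(1+O\Big(\frac1j+\frac jm\Big)\Big).
\end{equation}

For a symmetric operator $W$ on $\HH$, let $Q(W)=\langle W\xi,\xi\rangle-\tr W$. Thus $X_z-\E X_z=Q(A_z)$ and $\sigma^2=2\|A_z\|_2^2$.

\begin{fact}\label{fact:quad}
\textbf{(Quadratic forms in Gaussians)} If $W<1/2$, then
\[
\psi(W):=\log\E e^{Q(W)}=\tr F(W).
\]
Under the measure $d\prob_W=e^{Q(W)-\psi(W)}d\prob$, the vector $\xi$ is centred Gaussian with covariance $\Sigma_W=(1-2W)^{-1}$. The mean of $Q(V)$ under $\prob_W$ is $\psi'(W)V$, and its covariance with $Q(V')$ is
\[
\psi''(W)[V,V']=2\tr(\Sigma_WV\Sigma_WV').
\]
\end{fact}

This follows by diagonalizing $W$. In particular $\psi''(W)[V,V]\asymp\|V\|_2^2$ when $\|W\|\le\frac12-c$, and $\psi(W)=\|W\|_2^2(1+O(\|W\|))$ when $\|W\|\le\frac14$. Markov's inequality with $W=\pm V/(4\|V\|_2)$ gives
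\begin{equation}\label{eqn:tail}
\prob\{|Q(V)|>x\|V\|_2\}\le Ce^{-x/4}.
\end{equation}

\begin{fact}\label{fact:llt}
\textbf{(Local limit theorem)} If $\|W\|/\|W\|_2\to0$, then the density of $Q(W)/(\sqrt2\|W\|_2)$ converges uniformly to the standard normal density.
\end{fact}

Indeed, the characteristic function converges pointwise by Lyapunov's theorem. Its modulus is $\prod(1+2\tau^2a_j^2)^{-1/4}$, where $a_j$ are the eigenvalues of $W/\|W\|_2$. Once $\max a_j^2\le1/4$, this is at most $(1+\tau^2/2)^{-1}$, so Fourier inversion applies.

\begin{fact}\label{fact:ehrhard}
\textbf{(Ehrhard's inequality \cite{E})} If $f$ is a nonzero seminorm on $\HH$ and $\Phi$ is the normal distribution function, then $x\mapsto\Phi^{-1}(\prob\{f(\xi)\le x\})$ is concave on $(0,\infty)$.
\end{fact}

\begin{fact}\label{fact:weyl}
\textbf{(Spectral estimates)} Let $\phi_j$ be an orthonormal eigenbasis of $L^2(\mathcal M,\mu)$ with frequencies $t_j$. Uniformly in $x\in\mathcal M$ and $T\ge1$,
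\[
\sum_{t_j\le T}\phi_j(x)^2=c_{\mathcal M}T^d+O(T^{d-1}),\qquad\sum_{T-1<t_j\le T}|\nabla\phi_j(x)|^2\le CT^{d+1}.
\]
If $f$ has frequencies in $[T-1,T]$ and $1/T\le r\le r_0$, then $\int_{B_r(x)}f^2\le Cr\int_{\mathcal M}f^2$.
\end{fact}

These three estimates are from H\"ormander \cite{Ho}, Xu \cite{X}, and Sogge \cite[proof of (4.1)]{So}, respectively.

\section{Proof of Proposition~\ref{prop:spec}}

Use polar coordinates $(\theta,e)\in(0,\pi)\times S^{d-1}$ about $z$. Then $\HH=\bigoplus_{k=0}^m\HH_k$, where $\HH_k$ consists of the functions $(\sin\theta)^{-\nu}u_k(\theta)Y(e)$ with $Y$ a harmonic of degree $k$. Here $u_k$ is a multiple of $(\sin\theta)^{k+\nu}C^{k+\nu}_{m-k}(\cos\theta)$, normalized by $\int_0^\pi u_k^2=1$. It solves
\[
u''+qu=0,\qquad q=M^2-\frac a{\sin^2\theta},\qquad M=m+\nu,\quad a=(k+\nu)(k+\nu-1)
\]
(see \cite[\S4.7]{Sz}), and $u_k^2$ is symmetric about $\pi/2$. By orthogonality on $S^{d-1}$, the operator $A_z$ acts on $\HH_k$ as the scalar
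\[
\lambda_k=\frac1{h\mu(B_r)}\int_0^ru_k^2.
\]
Suppose that $t\to\infty$. Then $h\mu(B_r)\sim nr/(\pi\kappa)$, so \eqref{eqn:spec} is equivalent to
\begin{equation}\label{eqn:mass}
\frac\pi r\int_0^ru_k^2=(1-k^2/t^2)_+^{1/2}+o(1).
\end{equation}
We will also show that, for fixed $\epsilon>0$,
\begin{equation}\label{eqn:point}
u_k(r)^2\le C_\epsilon\qquad\text{for }k\le(1-\epsilon)t.
\end{equation}
For $k=0$, both claims follow from Fact~\ref{fact:darboux} and $|G_m|\le1$.

Let $1\le k\le m/2$, so that $a\asymp k^2$. Put $p(\theta)=(M^2\sin^2\theta-a)_+^{1/2}$, and define $\theta_1<\pi/4$ by $p(\theta_1)=t^{1/4}+k^{3/4}$. On $[\theta_1,\pi/2]$ consider
\[
J=\frac{u'^2+qu^2}{\sqrt q},\qquad g=\frac{q'}{2q^{3/2}}=\frac{a\cos\theta}{p^3}.
\]
The differential equation gives $(J+guu')'=g'uu'$. We have $|uu'|\le J/2$, and $g$ decreases from $g(\theta_1)=O(p(\theta_1)^{-1/3})=o(1)$ to $0$. By Gr\"onwall's inequality, $J=(1+o(1))J_0$ on the whole interval, where $J_0=J(\pi/2)$. Next,
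\[
u^2=\frac J{2\sqrt q}-\frac{(uu')'}{2q},\qquad\frac{d\theta}{\sqrt q}=\frac{dp}{M\sqrt{M^2-a-p^2}}.
\]
Since $1/q$ is monotone, integration by parts bounds any integral of $(uu')'/q$ within $[\theta_1,\pi/2]$ by $CJ_0/q(\theta_1)\le CJ_0k^{1/2}M^{-2}$.

On $(0,\theta_1]$, the function $u'^2+qu^2$ starts from $0$, because $k+\nu>1$. Its derivative is $q'u^2$, and $q'$ is positive and decreasing. Hence
\[
\int_0^{\theta_1}u^2\le\frac{J\sqrt q}{q'}\bigg|_{\theta_1}=\frac{Jp(a+p^2)}{2aM^2\cos\theta}\bigg|_{\theta_1}\le CJ_0\frac{(t+k)^{3/4}}{M^2}.
\]
Altogether, for $0\le\theta\le\pi/2$,
\begin{equation}\label{eqn:wkb}
\int_0^\theta u^2=\frac{J_0}{2M}\left((1+o(1))\arcsin\frac{p(\theta)}{\sqrt{M^2-a}}+O\Big(\frac{(t+k)^{3/4}}m\Big)\right).
\end{equation}
Taking $\theta=\pi/2$ gives $J_0\sim2M/\pi$. Taking $\theta=r$ then gives \eqref{eqn:mass} for $k\le2t$. The bound $u^2\le J/\sqrt q$ gives \eqref{eqn:point}.

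For $2t<k\le m$, let $\theta_0\asymp k/m$ be the first zero of $q$. It exceeds $r$. On $[0,\theta_0]$ the function $|u|$ is convex and vanishes at $0$, so
\[
\frac1r\int_0^ru^2\le\frac{r^2}{\theta_0^3}\int_0^{\theta_0}u^2.
\]
This is $O(k^{-1/4})$ by \eqref{eqn:wkb} if $k\le m/2$, and $O(r^2)$ otherwise. Thus \eqref{eqn:mass} holds for all $k$.

Since $\dim\HH_k\sim2k^{d-2}/(d-2)!$, the indices $k\le t$ contribute Riemann sums to $n\sigma^2=2n\tr A_z^2$ and to $n^{-1}\tr F(\tau nA_z)$. These converge to $v$ and $\Lambda(\tau)$. The remaining indices contribute $O(\max_{k>t}n\lambda_k)\tr A_z=o(1)$, because $F(x)=O(x^2)$.

Finally, $\lambda_0$ is the average of $G_m(z\cdot x)^2$ over $B_r(z)$. It is bounded below if $t$ is bounded, and tends to $1$ if $t\to0$. As $\tr A_z=1$, the last assertions follow. \qed

\section{An exact formula for the covariance}

Since $X_{-z}=X_z$, we regard the centres of caps as points of the projective space $S^d/\{\pm1\}$, with metric $\dist$. By Facts~\ref{fact:add} and~\ref{fact:dougall},
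\begin{equation}\label{eqn:cov}
\tr(A_zA_w)=\int_{B_r(z)}\int_{B_r(w)}\frac{G_m(x\cdot x')^2}{\mu(B_r)^2}\,d\mu\,d\mu=\sum_{j=0}^m\omega_j\beta_{2j}^2G_{2j}(z\cdot w).
\end{equation}
Throughout this section, $\theta=\dist(z,w)$.

\begin{lemma}\label{lem:rough}
We have $\|A_z-A_w\|_2^2\le C\theta/(nR)$ and $0\le\tr(A_zA_w)\le CR/(n\theta)$.
\end{lemma}

\begin{proof}
The operator norm of $A_z-A_w$ is $O(1/n)$. Its trace norm is at most $\mu(B_r(z)\triangle B_r(w))/\mu(B_r)\le C\theta/r$. This gives the first bound when $r\ge1/m$. When $r<1/m$, note that $A_w$ is the conjugate of $A_z$ by a plane rotation through the angle $\theta$. This rotation acts on $\HH$ with eigenvalues $e^{ik\theta}$, $|k|\le m$, so $\|A_z-A_w\|_2\le2\min(1,m\theta)$.

For $\theta\le3R$, the second bound follows from $\|A_z\|\le C/n$. For larger $\theta$, Fact~\ref{fact:darboux} shows that $G_m(x\cdot x')^2\le C(m\theta)^{1-d}\le CR/(n\theta)$ in \eqref{eqn:cov}.
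\end{proof}

The next two lemmas are needed only in Section~\ref{sec:peaks}. The logarithm in the first is the source of the factor $\ell$ in Theorem~\ref{thm:centre}.

\begin{lemma}\label{lem:fine}
Let $\gamma=(d^2-1)v/(4d)$. If $r\to0$ and $\Omega:=\min(t,r/\theta)\to\infty$, then
\[
2\|A_z-A_w\|_2^2\sim\gamma\,\frac{\theta^2}{nr^2}\log\Omega .
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:cov}, the left side is $4\sum_{j\ge1}\omega_j\beta_{2j}^2(1-G_{2j}(\cos\theta))$. Fix a large $K$. Each of the following three ranges contributes $O_K(\theta^2/(nr^2))$.
\begin{itemize}
\item For $j\le K/r$, each term is $O(j^dm^{1-d}\theta^2)$.
\item For $\Omega/(Kr)\le j\le m/2$, each term is $O(n^{-1}r^{-2}j^{-3}\min(1,j^2\theta^2))$. Note that $\Omega/r=\min(m,1/\theta)$.
\item For $j>m/2$, each term is $O(\omega_jt^{-d-1}m^2\theta^2)$, and $\sum\omega_j=1$.
\end{itemize}
For $K/r<j<\Omega/(Kr)$, use \eqref{eqn:smallangle}, \eqref{eqn:omega} and Fact~\ref{fact:darboux} with $\nu+1$ in place of $\nu$. The $j$th term is
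\[
\frac{8(d-2)!\,\Gamma(\frac d2+1)^2}{\pi d\,\Gamma(\nu)^2}\cdot\frac{\theta^2}{nr^2}\cdot\frac{1+\cos(4jr+\varphi)+O(1/K)+o(1)}j,
\]
where $\varphi$ does not depend on $j$. The first factor equals $\gamma$, since $\kappa=2(d-2)!\,\Gamma(\frac d2+1)/(\sqrt\pi\,\Gamma(\nu))$. By partial summation, $\sum\cos(4jr+\varphi)/j=O(1)$ over this range, whereas $\sum1/j=\log\Omega+O_K(1)$. Letting $K\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:edge}
If $r\to0$, $t\to\infty$ and $\theta/r\to0$, then
\[
\|A_w-A_z\|=o(1/n),\qquad\|A_z(A_w-A_z)\|_2=o\big(n^{-3/2}(\theta/r)\sqrt{\log t}\big).
\]
\end{lemma}

\begin{proof}
The symmetric difference of the two caps lies in $B_{r+\theta}(z)\setminus B_{r-\theta}(z)$. Hence $\|A_w-A_z\|\le(h\mu(B_r))^{-1}\max_k\int_{r-\theta}^{r+\theta}u_k^2$. This is $o(1/n)$, by \eqref{eqn:mass} at the radii $r\pm\theta$.

Let $A(u)$, $0\le u\le\theta$, be the operator obtained by moving the centre from $z$ to $w$ at unit speed. By Lemma~\ref{lem:fine}, $\|\dot A\|_2^2\asymp(\log t)/(nr^2)$. Since $\|A_z-A(u)\|=o(1/n)$, it is enough to show that $\|A\dot A\|_2=o(\|\dot A\|_2/n)$ at each $u$.

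Use polar coordinates about the current centre. The quadratic form of $\dot A$ is $(h\mu(B_r))^{-1}$ times the integral of $e_1\xi^2$ over the boundary of the cap, where $e_1$ is the coordinate of $e$ in the direction of motion. So $\dot A$ maps $\HH_k$ into $\HH_{k-1}\oplus\HH_{k+1}$. Also, $\pm\dot A$ is bounded above by the operator acting as $u_k(r)^2/(h\mu(B_r))$ on $\HH_k$. Let $P$ be the projection onto the $\HH_k$ with $k\le(1-\epsilon)t$. It has rank $O(n)$, and \eqref{eqn:point} gives $\|P\dot A\|\le C_\epsilon/(nr)$. Hence $\|P\dot A\|_2^2\le C_\epsilon/(nr^2)=o(\|\dot A\|_2^2)$. On the other hand, $\|A(1-P)\|\le C\sqrt\epsilon/n$ by \eqref{eqn:spec}. Therefore $\|A\dot A\|_2\le(C\sqrt\epsilon+o(1))\|\dot A\|_2/n$, and $\epsilon$ is arbitrary.
\end{proof}

\section{From a grid to independent cells}\label{sec:grid}

Put $\varepsilon=n^{-1/2}L^{-1}$. In all three cases of Theorem~\ref{thm:main} we have $s=O(\sqrt{nL})$, so $s\varepsilon\to0$. Call an event \emph{overwhelming} if it fails with probability $O(e^{-cL^2})$. For a set $U$ of centres, let $D_U=\sup_{z\in U}|X_z-1|$.

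\begin{lemma}\label{lem:grid}
With overwhelming probability, $|X_z-X_w|\le\varepsilon$ for all $z,w$ with $\dist(z,w)\le RL^{-6}$.
\end{lemma}

\begin{proof}
For $k\ge0$, take a net of mesh $\delta_k=4^{-k}RL^{-6}$ with $O(\delta_k^{-d})$ points. Call two points in the union of the $k$th and $(k+1)$st nets a link of level $k$ if they are within $3\delta_k$ of each other. By Lemma~\ref{lem:rough}, such a link has $\|A_z-A_w\|_2\le C2^{-k}\varepsilon L^{-2}$. By \eqref{eqn:tail}, its increment exceeds $(k+1)2^{-k}\varepsilon/10$ with probability at most $Ce^{-c(k+1)L^2}$. There are $e^{O(L+k)}$ links of level $k$, so with overwhelming probability this happens for no link at all. Now join $z$ and $w$ through their nearest points in the successive nets.
\end{proof}

\begin{lemma}\label{lem:decouple}
Suppose that $U$ is covered by $k$ balls of radius $RL^{-6}$ centred in $U$, and that $\dist(U,U')\ge kRL^{12}$. There are independent random variables $Y,Y'$ such that $|D_U-Y|\le2\varepsilon$ and $|D_{U'}-Y'|\le2\varepsilon$ with overwhelming probability.
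\end{lemma}

\begin{proof}
Let $S$ be the sum of $A_z$ over the $k$ centres. Let $P$ be the spectral projection of $S$ for the eigenvalues at least $n^{-1}L^{-6}$, and let $P'=1-P$. For each of the centres $z$,
\[
\|A_zP'\|_2^2\le\tr(A_z)\,\|P'A_zP'\|\le\|P'SP'\|\le n^{-1}L^{-6}.
\]
For $w\in U'$, the inequality $P\le nL^6S$ and Lemma~\ref{lem:rough} give
\[
\|A_wP\|_2^2\le\|A_w\|\tr(A_wP)\le CL^6\tr(A_wS)\le Cn^{-1}L^{-6}.
\]
So $A_z-PA_zP$ and $A_w-P'A_wP'$ have Hilbert--Schmidt norm $O(\varepsilon L^{-2})$. Let $Y$ be the maximum of $|Q(PA_zP)|$ over the centres. Let $Y'$ be the maximum of $|Q(P'A_wP')|$ over a maximal $RL^{-6}$-separated subset of $U'$. These are functions of the independent vectors $P\xi$ and $P'\xi$. Only $e^{O(L)}$ points are involved, so \eqref{eqn:tail} and Lemma~\ref{lem:grid} give the result.
\end{proof}

Take the Voronoi cells of a maximal $RL^{13}$-separated set of centres, noting that $RL^{13}\to0$. Remove from each the points within $RL^{12}$ of its complement, and call the remaining sets the \emph{cells} $U_i$. Their number is of order $e^LL^{-13d}$, they are $RL^{12}$ apart, and each is covered by $O(L^{19d})$ balls of radius $RL^{-6}$. A Voronoi cell has boundedly many faces, so it loses a fraction $O(1/L)$ of its volume. Set
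\[
p_i(y)=\prob\{D_{U_i}>y\},\qquad\Xi(y)=\sum_ip_i(y),
\]
and let $p_i^\pm(y)=\prob\{\sup_{U_i}\pm(X_z-1)>y\}$. By Lemma~\ref{lem:grid},
\begin{equation}\label{eqn:cell}
\prob\{\pm(X_z-1)>y\}\le p_i^\pm(y)\le L^{C}\,\prob\{\pm(X_z-1)>y-\varepsilon\}+O(e^{-cL^2}).
\end{equation}

\begin{proposition}\label{prop:poisson}
Let $s=O(\sqrt{nL})$. Suppose that, for every fixed $x$, we have $\Xi(b+x/s)\to e^{-x}$ and eventually $\max_ip_i(b+x/s)\le e^{-2L/3}$. Then \eqref{eqn:gumbel} holds.
\end{proposition}

\begin{proof}
For a fixed function $\phi$, a uniformly random rotation moves a given maximizer of $|X_z-1|$ into $\bigcup U_i$ with probability $1-O(1/L)$. The law of $\phi$ is rotation invariant, so we may replace $D$ by $\max_iD_{U_i}$.

Let $y=b+x/s$, $y_\pm=y\pm5\varepsilon$ and $E_i=\{D_{U_i}>y\}$. Since $s\varepsilon\to0$ and $\Xi$ is monotone, $\Xi(y_\pm)\to e^{-x}$. We separate near and far cells, as in the Chen--Stein method \cite{AGG}. For $j\ne i$, replace $U_i$ by a net using Lemma~\ref{lem:grid}, and apply Lemma~\ref{lem:decouple} to each single net point and $U_j$. This gives
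\begin{equation}\label{eqn:pair}
\prob(E_i\cap E_j)\le L^Cp_i(y_-)p_j(y_-)+O(e^{-cL^2})=O(L^{C}e^{-4L/3}).
\end{equation}

Let $q_i$ be the probability that none of $E_1,\dots,E_i$ occurs. Let $U_i'$ be the union of those $U_j$ with $j<i$ that are at distance at least $RL^{19d+13}$ from $U_i$. This omits at most $L^C$ of the earlier cells. By \eqref{eqn:pair},
\[
q_{i-1}-q_i=\prob\big(E_i\cap\{D_{U_i'}\le y\}\big)+O(L^Ce^{-4L/3}).
\]
By Lemma~\ref{lem:decouple}, up to an error $O(e^{-cL^2})$, the probability on the right lies between
\[
p_i(y_+)\,\prob\{D_{U_i'}\le y_-\}\quad\text{and}\quad p_i(y_-)\,\prob\{D_{U_i'}\le y_+\}.
\]
Moreover, uniformly in $i$,
\[
\big|\prob\{D_{U_i'}\le y_\pm\}-q_{i-1}\big|\le\Xi(y_-)-\Xi(y_+)+L^Ce^{-2L/3}=o(1).
\]
Thus $q_i=(1-p_i(y))q_{i-1}+e_i$, where
\[
\sum_i|e_i|\le\Xi(y_-)-\Xi(y_+)+o(1)\,\Xi(y_-)+O(L^Ce^{-L/3})\to0.
\]
The probability that no $E_i$ occurs is therefore $\prod_i(1-p_i(y))+o(1)$, which tends to $\exp(-e^{-x})$.
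\end{proof}

\section{Large deviations and proof of Theorem~\ref{thm:main} for small caps}\label{sec:small}

This section treats cases (ii) and (iii). We start with a single cap.

In case (ii) we have $t\to\infty$, so $n^{-1}\log\E e^{\tau n(X_z-1)}\to\Lambda(\tau)$ for $\tau<1/(2\kappa)$. We claim that, for all $y>0$,
\begin{equation}\label{eqn:ldp}
n^{-1}\log\prob\{X_z-1>y\}\to-I(y).
\end{equation}
The upper bound is Chernoff's. The lower bound holds for $y$ in the range of $\Lambda'$, that is, for $y<y_*$, by the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. For $y\ge y_*$, write $X_z=\lambda_{\max}\xi_1^2+X'$ with $\xi_1$ a standard Gaussian independent of $X'$. Removing one term does not change the limit $\Lambda$. For $0<y'<y_*$, the event that $X'-1>y'$ and $\lambda_{\max}\xi_1^2>y-y'$ therefore has probability
\[
\exp\Big(-n\Big(I(y')+\frac{y-y'}{2\kappa}+o(1)\Big)\Big).
\]
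Letting $y'\uparrow y_*$ proves \eqref{eqn:ldp}.

In case (iii), for fixed $0<\tau<1$ we have $\log\E\exp(\tau X_z/(2\lambda_{\max}))\le C_\tau/\lambda_{\max}=o(L)$. Together with $X_z\ge\lambda_{\max}\xi_1^2$, this shows that $L^{-1}\log\prob\{X_z>2\lambda_{\max}Ly\}\to-y$ for $y>0$.

To treat both cases at once, set
\[
(a,\ \mathcal I(y),\ y_0)=\begin{cases}(1,\ \alpha I(y-1),\ 1+y_\alpha)&\text{in case (ii)},\\(2\lambda_{\max}L,\ y,\ 1)&\text{in case (iii)}.\end{cases}
\]
Then $\mathcal I(y_0)=1$ and $s\sim L\mathcal I'(y_0)/a$. By \eqref{eqn:cell}, for $y$ near $y_0$ and uniformly in $i$,
\begin{equation}\label{eqn:cellldp}
L^{-1}\log\prob\Big\{\sup_{U_i}X_z>ay\Big\}\to-\mathcal I(y).
\end{equation}

Concavity allows us to differentiate this estimate. Since $\sup_{U_i}\sqrt{X_z}$ is a seminorm of $\xi$, Fact~\ref{fact:ehrhard} shows that
\[
g_i(u)=\Phi^{-1}\Big(\prob\Big\{\sup_{U_i}X_z\le au^2\Big\}\Big)
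\]
is concave, and hence continuous. By \eqref{eqn:cellldp}, $g_i(u)/\sqrt L\to g(u):=\sqrt{2\mathcal I(u^2)}$ near $u_0=\sqrt{y_0}$. Suppose that $u,u'\to u_0$. The slope of $g_i$ between $u$ and $u'$ lies between its slopes on $[u_0-2\delta,u_0-\delta]$ and $[u_0+\delta,u_0+2\delta]$, for any fixed small $\delta$. It is therefore $(g'(u_0)+o(1))\sqrt L$. Since $\Phi'(x)/(1-\Phi(x))\sim x$ as $x\to\infty$, we obtain
\begin{equation}\label{eqn:hazard}
\log\frac{1-\Phi(g_i(u'))}{1-\Phi(g_i(u))}\sim-L\,g(u_0)g'(u_0)(u'-u)\sim-s\,(au'^2-au^2),
\end{equation}
uniformly in $i$.

Define $b$ by $\sum_ip_i^+(b)=1$. There are $e^{(1+o(1))L}$ cells, so \eqref{eqn:cellldp} gives $(1+b)/a\to y_0$. This is the asymptotic for $b$ stated in the theorem. By \eqref{eqn:hazard}, $\sum_ip_i^+(b+x/s)\to e^{-x}$, and each term is $e^{-(1+o(1))L}$.

It remains to discard deviations below the mean. In case (iii) they are impossible, because $b+x/s\to\infty$ and $X_z\ge0$. In case (ii), the inequality $F(-x)\le x^2$ for $x\ge0$ and the Chernoff bound give $\prob\{X_z-1<-y\}\le e^{-y^2/(2\sigma^2)}$. On the other hand, $F(x)>x^2$ for $0<x<1/2$, which gives $I(y)<y^2/(2v)$. Hence
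\begin{equation}\label{eqn:lower}
\prob\{X_z-1<-y\}\le e^{-(1+c)L}\qquad\text{whenever }y\to y_\alpha.
\end{equation}
By \eqref{eqn:cell}, $\sum_ip_i^-(b+x/s)\to0$. Proposition~\ref{prop:poisson} now proves (ii) and (iii). \qed

\section{Counting peaks and proof of Theorem~\ref{thm:centre}}\label{sec:peaks}

Assume the hypotheses of Theorem~\ref{thm:centre}, so that $t\to\infty$, $R=r$ and $s^2\asymp nL$. The argument will also prove case (i) of Theorem~\ref{thm:main}.

Let $y$ be a level with $y\asymp\sqrt{L/n}$ in case (i), and $y\to y_\alpha$ in case (ii). Fix a sign $\pm$, taken to be $+$ in case (ii). Let $s_\pm$ be the solution $\tau$ of $\frac d{d\tau}\psi(\pm\tau A_z)=y$. In case (i), Fact~\ref{fact:quad} gives $s_\pm=y\sigma^{-2}(1+O(\sqrt{L/n}))$. In case (ii), convergence of convex functions implies convergence of their derivatives, so $s_+/n\to I'(y_\alpha)<1/(2\kappa)$. Put
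\[
W_w=\pm s_\pm A_w,\qquad Z_w=Q(W_w)-s_\pm y,\qquad p_\pm=\prob\{Z_z>0\}=\prob\{\pm(X_z-1)>y\},
\]
and write $W=W_z$. Then $\|W\|\le\frac12-c$ and $\|W\|_2^2\asymp L$. In case (i), $\|W\|\to0$.

Suppose that $\|V\|\to0$, and let $f_V$ be the density of $Z_z$ under $\prob_{W+V}$. By the definition of this measure,
\begin{equation}\label{eqn:tilt}
\E\big[e^{Q(V)};\,Z_z\in du\big]=e^{\psi(W+V)-s_\pm y}\,e^{-u}f_V(u)\,du .
\end{equation}
Fact~\ref{fact:llt}, applied to $\Sigma_{W+V}^{1/2}W\Sigma_{W+V}^{1/2}$, gives $f_V\le C/\sqrt L$. Under $\prob_W$, the variable $Z_z$ has mean $0$ and variance $\varsigma^2\asymp L$, so $f_0(u)\sim(2\pi\varsigma^2)^{-1/2}$ for bounded $u$. Taking $V=0$, we get
\begin{equation}\label{eqn:onepoint}
p_\pm\sim\frac{e^{\psi(W)-s_\pm y}}{\sqrt{2\pi}\,\varsigma},\qquad\prob\{Z_z>x\}\sim e^{-x}p_\pm\quad\text{for fixed }x.
\end{equation}
In case (i), this reads
\begin{equation}\label{eqn:cramer}
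p_\pm\sim\frac\sigma{\sqrt{2\pi}\,y}\exp\Big(-\frac{y^2}{2\sigma^2}+O(L^{3/2}n^{-1/2})\Big).
\end{equation}

Define $b$ as in Theorem~\ref{thm:centre}. Since $\log N\sim L$, it follows from \eqref{eqn:cramer} that $b\sim\sqrt{2vL/n}$ in case (i). In case (ii), \eqref{eqn:ldp} and \eqref{eqn:lower} give $b\to y_\alpha$. From now on take $y=b+x_0/s$ with $x_0$ fixed. Then $s_\pm\sim s$, and \eqref{eqn:onepoint} gives
\begin{equation}\label{eqn:Np}
N(p_++p_-)\to e^{-x_0},
\end{equation}
where $Np_-\to0$ in case (ii). Our goal is to show that
\begin{equation}\label{eqn:goal}
\sum_ip_i^\pm(y)\sim Np_\pm .
\end{equation}

The width of a peak is the length $\rho$ defined by $\gamma s^2\ell\rho^2=nr^2$. We have
\[
N=\tfrac12\vol(S^d)(2\pi\rho^2)^{-d/2},\qquad r/\rho\asymp\sqrt{L\ell},\qquad\log\min(t,r/\rho)\sim\ell.
\]
If $\dist(w,w')=u\rho$, then Lemma~\ref{lem:fine} gives, uniformly for bounded $u$,
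\begin{equation}\label{eqn:incr}
2\|W_w-W_{w'}\|_2^2=u^2+o(1),\qquad\|W_w-W_{w'}\|_2^2=O(u^{3/2}).
\end{equation}

\begin{lemma}\label{lem:peak}
Fix $k>0$ and a nonempty compact set $K\subset[0,k]^d$. Let $x\mapsto w(x)$ be maps on $[0,k]^d$ with $\dist(w(x),w(x'))=(1+o(1))\rho|x-x'|$ uniformly. Then
\[
\frac1{p_\pm}\prob\Big\{\sup_{x\in K}Z_{w(x)}>0\Big\}\to H(K):=(2\pi)^{-d/2}\int_{\R^d}e^{-\dist(\zeta,K)^2/2}\,d\zeta .
\]
\end{lemma}

\begin{proof}
Let $z=w(0)$ and $V_x=W_{w(x)}-W$. Let $V=\sum a_jV_{x_j}$ be a finite linear combination with fixed coefficients. By \eqref{eqn:incr} and polarization, $2\|V\|_2^2=|\sum a_jx_j|^2+o(1)$. Also
\[
\|V\|\to0,\qquad\|WV\|_2\to0,\qquad\tr(WV)=O(1).
\]
The first two statements follow from $\|W\|\to0$ in case (i). In case (ii) they follow from Lemma~\ref{lem:edge}, since there $s\asymp n$ and $\log t\asymp\ell$. The third follows from $2\tr(WV_x)=-\|V_x\|_2^2$.

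For $0\le a\le1$ and $\Sigma=\Sigma_{W+aV}$, we have $\Sigma-1=2\Sigma(W+aV)$. Hence $\|\Sigma V\Sigma-V\|_2\to0$, and so
\begin{equation}\label{eqn:hess}
\psi''(W+aV)[V,V]=2\|V\|_2^2+o(1),\qquad\psi''(W+aV)[W,V]=o(\sqrt L).
\end{equation}
By the second estimate, $Z_z$ has mean $o(\sqrt L)$ under $\prob_{W+V}$. Its variance is $(1+o(1))\varsigma^2$, because $\|V\|\to0$. Thus $f_V(u)\sim f_0(u)$ for bounded $u$, by Fact~\ref{fact:llt}.

Rotation invariance gives $\psi(W+V_x)=\psi(W)$. By Taylor's formula and \eqref{eqn:hess}, it follows that $\psi'(W)V_x\to-|x|^2/2$ uniformly. Setting $Y(x)=Q(V_x)-\psi'(W)V_x$, we have
\[
Z_{w(x)}=Z_z+Y(x)-|x|^2/2+o(1)
\]
with a deterministic error. By \eqref{eqn:tilt}, \eqref{eqn:onepoint} and \eqref{eqn:hess},
\[
p_\pm^{-1}\,\E\big[e^{\sum a_jY(x_j)};\,Z_z\in du\big]=(1+o(1))\,e^{|\sum a_jx_j|^2/2}\,e^{-u}\,du
\]
for bounded $u$. For $j\in\Z$, let $\mathbb M_j$ be the restriction of $p_\pm^{-1}\prob$ to $\{j\le Z_z<j+1\}$. We have shown that the finite-dimensional distributions of $(Z_z,Y)$ under $\mathbb M_j$ converge. In the limit, $Z_z$ has density $e^{-u}$ and, independently, $Y(x)=x\cdot\zeta$ with $\zeta$ a standard Gaussian vector in $\R^d$.

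For tightness, fix $a\in\R$ and take instead $V=a(V_x-V_{x'})/|x-x'|^{1/2}$. Then $\|V\|_2=O(1)$ by \eqref{eqn:incr}. Also $\|V\|\to0$ uniformly in $x,x'$, since
\[
\|V_x-V_{x'}\|\le\|V_x-V_{x'}\|^{1/3}\|V_x-V_{x'}\|_2^{2/3}=o(|x-x'|^{1/2}).
\]
So \eqref{eqn:tilt} and $f_V\le C/\sqrt L$ give, uniformly in $j$,
\[
\int\exp\Big(a\frac{Y(x)-Y(x')}{|x-x'|^{1/2}}\Big)\,d\mathbb M_j\le C_{a,k}\,e^{-j}.
\]
Now chain along the dyadic subdivisions of the cube. Level $i$ has $O(2^{id})$ links, and for $u\ge1$ the increment along one of them exceeds $(i+1)2^{-i/2}u/20$ with $\mathbb M_j$-measure at most $C_{a,k}e^{-j}e^{-c_k|a|u(i+1)}$. Taking $|a|$ large proves tightness in the uniform norm, as well as
\[
\mathbb M_j\{\sup|Y|>u\}\le C_ke^{-j-2u}.
\]
Consequently $\mathbb M_j\{\sup_KZ_{w(x)}>0\}\le C_ke^{-|j|}$, and we may sum the limits over $j$. The result is
\[
\int_\R e^{-u}\,\prob\Big\{u+\sup_K\big(x\cdot\zeta-|x|^2/2\big)>0\Big\}\,du=\E\sup_Ke^{x\cdot\zeta-|x|^2/2}=H(K).\qedhere
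\]
\end{proof}

\begin{lemma}\label{lem:two}
If $\dist(z,w)=u\rho$, then $\prob\{Z_z>0,\,Z_w>0\}\le Cp_\pm e^{-c\min(u,L)}$.
\end{lemma}

\begin{proof}
We may assume $u\ge1$. The event implies $Q(\overline W)>s_\pm y$, where $\overline W=(W_z+W_w)/2$. We have $\|\overline W\|\le\|W\|$, and $\|\overline W\|_2^2\ge\|W\|_2^2/2$ because $\tr(A_zA_w)\ge0$. Tilting by $\overline W$ and using Fact~\ref{fact:llt} bounds the probability by $Ce^{\psi(\overline W)-s_\pm y}/\sqrt L$. Uniform convexity gives $\psi(\overline W)\le\psi(W)-c\|W_z-W_w\|_2^2$. In view of \eqref{eqn:onepoint}, it remains to show that $\|W_z-W_w\|_2^2\ge c\min(u,L)$.

Let $\Omega_u=\min(t,r/(u\rho))$. By Lemma~\ref{lem:fine}, there is a small $\delta>0$ such that $\|W_z-W_w\|_2^2\asymp u^2\ell^{-1}\log\Omega_u$ for $u\rho\le\delta r$. This is at least $cu$, since $\ell\sim\log\Omega_1\le\log(u\Omega_u)\le u\log\Omega_u$. For $u\rho\ge Cr$, Lemma~\ref{lem:rough} gives $\|W_z-W_w\|_2^2\ge cL$. The norm $\|W_z-W_w\|_2$ depends only on $\dist(z,w)$, so the triangle inequality along a geodesic extends this bound, with a smaller $c$, to $u\rho\ge\delta r$.
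\end{proof}

We can now prove \eqref{eqn:goal}. In normal coordinates on a cell $U_i$, distances and volumes are distorted by a factor $1+o(1)$. Tile these coordinates by cubes of side $k\rho$, where $k$ is a fixed integer. The number of cubes that meet $U_i$ and the number inside it are both $(1+o(1))\vol(U_i)/(k\rho)^d$. Since $H([0,k]^d)=(1+k/\sqrt{2\pi})^d$, the union bound and Lemma~\ref{lem:peak} give
\[
p_i^\pm(y)\le\frac{\vol(U_i)}{\rho^d}\,p_\pm\Big(\frac1{\sqrt{2\pi}}+\frac1k+o(1)\Big)^d.
\]

For the lower bound, fix $\delta$ with $1/\delta$ an integer. In each interior cube keep only the points corresponding to $K=\delta\Z^d\cap[0,k)^d$, for which $H(K)\ge(2\pi)^{-d/2}k^de^{-d\delta^2/2}$. A cell contains at most $L^C$ such points. By Lemma~\ref{lem:two}, the pairs with one point in a given cube and one outside it have total probability at most
\[
Cp_\pm\Big(\sum_{x\in K}\ \sum_{x'\in\delta\Z^d\setminus K}e^{-c|x-x'|}+L^Ce^{-cL}\Big)=O_\delta(k^{d-1})\,p_\pm.
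\]
Bonferroni's inequality then gives
\[
p_i^\pm(y)\ge\frac{\vol(U_i)}{\rho^d}\,p_\pm\Big((2\pi)^{-d/2}e^{-d\delta^2/2}-O_\delta(1/k)-o(1)\Big).
\]
Both bounds are uniform in $i$, and $\sum\vol(U_i)\to\vol(S^d)/2$. Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{eqn:goal}.

In case (ii), the lower tail is negligible by \eqref{eqn:cell} and \eqref{eqn:lower}. In case (i), we must check that one cell rarely contains deviations of both signs. For any $z,w$ we have $\|A_z-A_w\|_2^2\le\sigma^2$. Since $sy\sim s^2\sigma^2\sim2L$,
\[
\prob\{X_z-X_w>2(y-\varepsilon)\}\le e^{\psi(s(A_z-A_w))-2s(y-\varepsilon)}\le e^{-(2+o(1))L}.
\]
By Lemma~\ref{lem:grid}, $p_i(y)=p_i^+(y)+p_i^-(y)+O(e^{-3L/2})$.

In either case, \eqref{eqn:Np} and \eqref{eqn:goal} yield $\Xi(b+x_0/s)\to e^{-x_0}$, and each $p_i(y)$ is $e^{-(1+o(1))L}$. Proposition~\ref{prop:poisson} gives \eqref{eqn:gumbel}. Finally, if $n/L^3\to\infty$, then \eqref{eqn:cramer} shows that using the Gaussian tail changes $b$ by $o(1/s)$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:centre}. \qed

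\section{Proof of Theorem~\ref{thm:manifold}}

Let $K(x,x')=\sum\phi_j(x)\phi_j(x')$, where sums run over the window, and let $B=B_r(z)$. If $\eta_0$ is large, Fact~\ref{fact:weyl} gives $K(x,x)\asymp h\asymp\eta T^{d-1}$ and $\sum|\nabla\phi_j|^2\le CT^2h$. In particular $\tr A_z\asymp1$. Also $\|A_z\|_2=\|K\|_{L^2(B\times B)}/(h\mu(B))$.

\begin{lemma}\label{lem:rank}
Uniformly in $z$, we have $\|A_z\|\asymp\|A_z\|_2^2\asymp1/n$.
\end{lemma}

\begin{proof}
Since $\|A_z\|_2^2\le C\|A_z\|$, it suffices to show that $\|A_z\|\le C/n$ and $\|A_z\|_2^2\ge c/n$. If $rT\le2$, then $n\asymp1$. The gradient bound gives $K(x,x')\ge ch$ for $\dist(x,x')\le c/T$, and both claims follow.

Let $rT>2$. Every $f\in\HH$ satisfies $\int_Bf^2\le C\min(1,r\eta)\int_{\mathcal M}f^2$. Indeed, if $r\eta\le1$, all frequencies exceed $1/r$, and we may split $f$ into $O(\eta)$ unit bands and apply Fact~\ref{fact:weyl} with Cauchy--Schwarz. Dividing by $h\mu(B)\asymp(rT)^{d-1}r\eta$ gives $\|A_z\|\le C/n$.

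Choose a cutoff $0\le\chi\le1$ supported in $B$, equal to $1$ on $B_{r/2}(z)$, with $|\nabla\chi|\le C/r$ and $|\Delta\chi|\le C/r^2$. Then $\sum\|\chi\phi_j\|_{L^2}^2\ge ch\mu(B)$, while the product rule gives
\[
\sum\|(\Delta+T^2)(\chi\phi_j)\|_{L^2}^2\le CT^2(\eta+1/r)^2h\mu(B).
\]
Let $\Pi'$, with kernel $K'$, be the projection onto frequencies within $\eta'=C_1(\eta+1/r)$ of $T$. On the other frequencies $|\Delta+T^2|\ge T\eta'$. For a large constant $C_1$, we therefore have
\begin{align*}
ch\mu(B)\le\sum\|\Pi'(\chi\phi_j)\|_{L^2}^2&=\iint\chi(x)\chi(x')K(x,x')K'(x,x')\,d\mu\,d\mu\\
&\le\|K\|_{L^2(B\times B)}\Big(\int_BK'(x,x)\,d\mu\Big)^{1/2}.
\end{align*}
The last integral is $O(r^d\eta'T^{d-1})=O(n)$, so $\|A_z\|_2^2\ge c/n$.
\end{proof}

To prove (a), note that Lemma~\ref{lem:rank} and the Chernoff bound give
\[
\prob\{|Q(A_z)|>\epsilon\}\le2e^{-c\epsilon^2n}\qquad(0<\epsilon\le1).
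\]
As in \cite{dCI,dCI2}, take a union bound over a net, here of mesh $T^{-3d}$ and with $\epsilon$ a large multiple of $\sqrt{\log T/n}$. With probability tending to $1$, we have $\|\phi\|_\infty^2\le C|\xi|^2\le CT^d$. Since $r\ge1/T$, moving $z$ to the net then changes $X_z$ and $\E X_z$ by $O(T^{1-2d})$, which is less than $\epsilon$.

To prove (b), let $\tau>0$ be small. Lemma~\ref{lem:rank} gives $\psi(\tau nA_z)\ge c_1\tau^2n$ and $\psi(2\tau nA_z)\le2C_2\tau^2n$. Put $\epsilon=c_1\tau/4$. By Cauchy--Schwarz,
\[
e^{c_1\tau^2n}\le\E e^{\tau nQ(A_z)}\le e^{c_1\tau^2n/2}+e^{C_2\tau^2n}\,\prob\{Q(A_z)>2\epsilon\}^{1/2}.
\]
Since $1\le n=O(\log T)$, we can fix $\tau$ so small that $\prob\{Q(A_z)>2\epsilon\}\ge c_\tau T^{-1/4}$ for all $z$.

Let $g$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\epsilon]$ and to $1$ on $[2\epsilon,\infty)$. Then
\[
Y=\int_{\mathcal M}g(Q(A_z))\,d\mu(z)
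\]
has mean at least $c_\tau T^{-1/4}$. As a function of $\xi$, it has gradient $2S\xi$, where $S=\int g'(Q(A_z))A_z\,d\mu(z)$. By Fubini's theorem $\int A_z\,d\mu(z)\le C/h$, so $\|S\|\le C_\tau/h$. The Gaussian Poincar\'e inequality gives
\[
\var Y\le\E|\nabla Y|^2\le C_\tau/h\le C_\tau/T.
\]
By Chebyshev's inequality, $\prob\{D\le\epsilon\}\le\prob\{Y=0\}=O_\tau(T^{-1/2})$. \qed

\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:centre} remain true, with the same $b$ and $s$, for a harmonic chosen uniformly from the unit sphere of $\HH$. Indeed, $\int\phi^2d\mu=1+O(h^{-1/2})$ in probability. Normalizing therefore changes $sD$ by $O(s(1+b)h^{-1/2})=O(LR^{(d-1)/2})$, which tends to $0$.

For $d\ge4$ the rate function has an affine part. The proof of \eqref{eqn:ldp} shows why: an excess beyond $y_*$ can be produced at optimal cost by a single eigenvector of $A_z$. This has no counterpart on $S^2$ or $S^3$.

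Two questions remain. In case (iii), and in the affine range of case (ii), we have computed $b$ only to leading order, its exact value being defined implicitly in Section~\ref{sec:small}. An analogue of Theorem~\ref{thm:centre} there would require finer information on the top eigenvalues than \eqref{eqn:spec}. On a general manifold we have found the threshold, but not the leading constant or the limit law.

\end{document}
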